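\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,slashed}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\slashed{D}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\dv}{\dd{v}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}{Remark}[section]

\title[Super-Liouville equation via minimization]{Existence for a super-Liouville equation on compact surfaces\\ via direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jevnikar, Malchiodi and Wu on non-trivial solutions of a super-Liouville equation on closed surfaces of genus at least two. The solution is found by minimizing the Liouville energy under one scalar inequality, and no min-max theory is needed. A single argument covers all positive coupling constants outside the Dirac spectrum, and it allows harmonic spinors.
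\end{abstract}

\maketitle

\section{Introduction}

On a closed surface $(M,g)$ with Gaussian curvature $K_g$, the Liouville equation
\[
 \Delta_g u=e^{2u}+K_g
\]
expresses that the metric $e^{2u}g$ has curvature $-1$. When the genus $\gamma$ of $M$ is larger than one it has exactly one solution $u_*$, which minimizes a convex energy. We refer to \cite{aubin,kw} for this and for the general problem of prescribing curvature.

The supersymmetric version of Liouville theory \cite{polyakov} led Jost, Wang and Zhou \cite{jwz} to couple $u$ with a spinor $\psi$. For $\gamma>1$, Jevnikar, Malchiodi and Wu \cite{jmw} studied the functional
\[
 J_\rho(u,\psi)=\int_M\Big(|\nabla u|^2+2K_gu+e^{2u}+2\big\langle(\D_g-\rho e^u)\psi,\psi\big\rangle\Big)\dv_g,
\]
where $\D_g$ is the Dirac operator and $\rho>0$ is a constant. Its critical points solve the \emph{super-Liouville equations}
\begin{equation}\label{EL}\tag{EL}
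 \begin{cases}
  \Delta_g u=e^{2u}+K_g-\rho e^u|\psi|^2,\\
  \D_g\psi=\rho e^u\psi.
 \end{cases}
\end{equation}
One solution is $(u_*,0)$. Those with $\psi\not\equiv0$ are called \emph{non-trivial}.

\medskip

\textbf{Reduction to the hyperbolic metric.}
Let $g_0=e^{2u_*}g$, so that $K_{g_0}\equiv-1$. The spinor bundles of $g$ and $g_0$ can be identified isometrically in such a way that
\[
 \D_g\big(e^{u_*/2}\psi\big)=e^{3u_*/2}\,\D_{g_0}\psi,
\]
see \cite{ginoux,hitchin}. Since also $\Delta_g=e^{2u_*}\Delta_{g_0}$, any solution $(u,\psi)$ of \eqref{EL} for $g_0$ gives the solution $(u+u_*,e^{u_*/2}\psi)$ for $g$. It therefore suffices to prove the following result when $g=g_0$.

\begin{thm}\label{thm}
 Let $(M,g)$ be a closed Riemann surface of genus $\gamma>1$ with any spin structure, and let $g_0\in[g]$ be the metric with $K_{g_0}\equiv-1$. If $\rho>0$ and $\rho\notin\Spec(\D_{g_0})$, then \eqref{EL} has a smooth non-trivial solution.
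\end{thm}

This is the main theorem of \cite{jmw}, where it is assumed in addition that $0\notin\Spec(\D_{g_0})$. Our purpose is to give a simpler proof. That hypothesis happens to play no role in it.

The obstacle to a variational treatment is that $J_\rho$ is strongly indefinite in $\psi$. In \cite{jmw} the functional is restricted to a Nehari manifold of infinite codimension, and the Palais--Smale condition is proved there. The solution then comes from a mountain pass if $\rho$ is below the first positive eigenvalue, and from a linking construction otherwise. Related min-max schemes were later applied to the super sinh-Gordon and super Toda systems \cite{jmw-sinh,jw}, and to variable coefficients and surfaces with boundary \cite{hwz}. We know of no earlier proof of the theorem by a different route. On the sphere, solutions were found by bifurcation in \cite{jmw-sphere} and, for even coefficients, by minimization on a natural constraint in \cite{hz}.

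We do not work with $J_\rho$. We fix $\sigma$ slightly smaller than $\rho$ and write the Dirac equation as
\[
 (\D-\sigma)\psi=V\psi,\qquad V=\rho e^u-\sigma.
\]
We then minimize the Liouville energy of $u$ under the condition that the largest eigenvalue of $\sqrt V(\D-\sigma)^{-1}\sqrt V$ be at least $1$. All the eigenvalues of $\D$ below $\rho$, whatever their sign, become negative eigenvalues of $(\D-\sigma)^{-1}$, so no distinction of cases is needed. The shift requires $V>0$. This holds because, for the hyperbolic metric, the maximum principle forces $u\ge0$.

The operator $\sqrt V(\D-\sigma)^{-1}\sqrt V$ is the classical Birman--Schwinger operator. The work closest to ours in method is that of Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{dgpv}. They solve a nonlinear Dirac equation on $\R^d$ by minimizing $\|V\|_{L^p}$ under the same kind of constraint. Solving conformally covariant equations by optimizing an eigenvalue is also an established idea, see \cite{ammann,ah}, and the Birman--Schwinger principle is applied to conformal Dirac eigenvalues in \cite{martynyuk}. In negative curvature, pointwise bounds on the conformal factor are used to compare Dirac eigenvalues in \cite{qsw}. What we add is the observation that the bound $u\ge0$ makes this method available for \eqref{EL} in every spectral gap.

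\medskip

Section~\ref{sec:prelim} lists the standard facts that we use. In Section~\ref{sec:min} we define the constraint and find a minimizer. In Section~\ref{sec:var} we show that the minimizer gives a solution.

\section{Preliminaries}\label{sec:prelim}

From now on $g=g_0$, and $\|\cdot\|_p$ denotes the $L^p$ norm.

\subsection{The Dirac operator and its resolvent}
Let $S$ be the spinor bundle, with its real inner product $\langle\cdot,\cdot\rangle$, and write $(\phi,\eta)=\int_M\langle\phi,\eta\rangle\dv_g$. The operator $\D=\D_g$ is elliptic of first order and formally self-adjoint. We use the following standard properties, see e.g.\ \cite{ammann,ginoux,lm}.
\begin{itemize}
 \item The space $L^2(S)$ has an orthonormal basis of smooth eigenspinors. The set $\Spec(\D)\subset\R$ is closed, discrete and unbounded in both directions.
 \item If $\sigma\in\R\setminus\Spec(\D)$ and $1<p<\infty$, then $\D-\sigma\colon W^{1,p}(S)\to L^p(S)$ is an isomorphism.
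\end{itemize}
In dimension two, $W^{1,3/2}$ embeds continuously into $L^6$ and compactly into $L^3$. Hence
\begin{equation}\label{eq:compact}
 R\coloneqq(\D-\sigma)^{-1}\colon L^{3/2}(S)\to L^3(S)\quad\text{is compact, and takes values in }L^6(S).
\end{equation}
The bilinear form $(R\phi,\eta)$ is thus bounded on $L^{3/2}(S)$. It is symmetric, by density of smooth spinors.

\subsection{The Moser--Trudinger inequality}
For $u\in H^1(M)$ with average $\bar u$ one has
\[
 \log\int_Me^{u-\bar u}\dv_g\le\frac1{16\pi}\|\nabla u\|_2^2+C,
\]
see \cite[Chapter 2]{aubin}. Applying this to multiples of $\pm u$ shows that $e^{|u|}$ is bounded in each $L^p$, $p<\infty$, as $u$ ranges over a bounded subset of $H^1(M)$. Consequently, if $f\colon\R\to\R$ is continuous and $|f(s)|\le Ce^{C|s|}$, then
\begin{equation}\label{eq:MT}
 u_n\rightharpoonup u\ \text{ in }H^1(M)\quad\Longrightarrow\quad f(u_n)\to f(u)\ \text{ in }L^p(M)\text{ for all }p<\infty.
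\end{equation}
Indeed, $f(u_n)\to f(u)$ in measure by Rellich's theorem, and the sequence is bounded in $L^{2p}$.

\section{A spectral constraint and the existence of a minimizer}\label{sec:min}

We will minimize the Liouville energy
\[
 F(u)\coloneqq\int_M\big(|\nabla u|^2+e^{2u}-2u\big)\dv_g,\qquad u\in H^1(M).
\]
It is coercive by Poincar\'e's inequality, since $e^{2s}-2s\ge2|s|$. It is sequentially weakly lower semicontinuous by \eqref{eq:MT}.

\subsection{A Birman--Schwinger type constraint}
As $\rho\notin\Spec(\D)$, we can fix $\sigma\in(0,\rho)$ such that $[\sigma,\rho]$ contains no eigenvalue. Let $R=(\D-\sigma)^{-1}$, and let $\lambda$ be the smallest eigenvalue of $\D$ above $\rho$. Every eigenvalue is either less than $\sigma$ or at least $\lambda$, so expanding in eigenspinors gives
\begin{equation}\label{eq:gap}
 (R\chi,\chi)\le\frac{\|\chi\|_2^2}{\lambda-\sigma}\quad\text{for all }\chi\in L^2(S),\qquad\text{with equality if }\D\chi=\lambda\chi.
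\end{equation}
Define
\[
 a(s)\coloneqq\sqrt{\rho e^s-\sigma}\qquad\text{for }s\ge0.
\]
For $s<0$ put $a(s)=a(0)e^{\kappa s}$, with $\kappa=\frac{\rho}{2(\rho-\sigma)}$. All that matters about this extension is that
\begin{equation}\label{eq:a}
 a\in C^1(\R),\qquad 0<a(s)\le Ce^{|s|},\qquad 0<a'(s)\le Ce^{|s|}.
\end{equation}
For $u\in H^1(M)$ and $\chi\in L^2(S)$ we have $a(u)\in L^6$, hence $a(u)\chi\in L^{3/2}$. We may therefore set
\[
 G(u,\chi)\coloneqq\big(R(a(u)\chi),\,a(u)\chi\big)-\|\chi\|_2^2,
\]
and introduce the admissible set
\[
 \A\coloneqq\big\{(u,\chi)\in H^1(M)\times L^2(S)\ \big|\ \chi\ne0,\ G(u,\chi)\ge0\big\}.
\]

\subsection{Existence of a minimizer}

\begin{lemma}\label{lem:min}
 The function $(u,\chi)\mapsto F(u)$ attains its infimum on $\A$. Moreover, $u\not\equiv0$ for every $(u,\chi)\in\A$.
\end{lemma}

\begin{proof}
 If $u\equiv\log(\lambda/\rho)$ and $\chi$ is an eigenspinor for $\lambda$, then $a(u)^2=\lambda-\sigma$, and $G(u,\chi)=0$ by \eqref{eq:gap}. So $\A\neq\emptyset$. On the other hand $a(0)^2=\rho-\sigma<\lambda-\sigma$, so \eqref{eq:gap} gives $G(0,\chi)<0$ for all $\chi\ne0$. This proves the second assertion.

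 Let $(u_n,\chi_n)\in\A$ be a minimizing sequence. Since $G$ is quadratic in $\chi$, we may assume $\|\chi_n\|_2=1$. By coercivity of $F$, along a subsequence $u_n\rightharpoonup u$ in $H^1$ and $\chi_n\rightharpoonup\chi$ in $L^2$. By \eqref{eq:MT} we have $a(u_n)\to a(u)$ in $L^6$, hence $a(u_n)\chi_n\rightharpoonup a(u)\chi$ in $L^{3/2}$. The compactness in \eqref{eq:compact} now yields
 \[
  \big(R(a(u)\chi),a(u)\chi\big)=\lim_{n\to\infty}\big(R(a(u_n)\chi_n),a(u_n)\chi_n\big)\ge1\ge\|\chi\|_2^2.
 \]
 Thus $\chi\neq0$ and $G(u,\chi)\ge0$, that is, $(u,\chi)\in\A$. It is a minimizer by lower semicontinuity of $F$.
\end{proof}

\section{First variation and the maximum principle}\label{sec:var}

Fix a minimizer $(u,\chi)\in\A$ and put
\[
 \psi\coloneqq R(a(u)\chi)\in W^{1,3/2}(S)\subset L^6(S).
\]

\subsection{The equations of the minimizer}
Let $v\in H^1(M)$ and $\eta\in L^2(S)$. By \eqref{eq:a}, for $0<|t|\le1$ the quotient $|a(u+tv)-a(u)|/|t|$ is bounded by $C|v|e^{|u|+|v|}\in L^6$. By dominated convergence, $t\mapsto a(u+tv)$ is differentiable at $t=0$ as a map into $L^6$, with derivative $a'(u)v$. The term $e^{2u}$ is handled in the same way. Hence $F$ and $G$ have at $(u,\chi)$ the directional derivatives
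\begin{align}
 \dd F[v]&=2\int_M\big(\langle\nabla u,\nabla v\rangle+(e^{2u}-1)v\big)\dv_g,\label{eq:dF}\\
 \dd G[v,\eta]&=2\big(\psi,\,a'(u)v\chi\big)+2\big(a(u)\psi-\chi,\,\eta\big).\label{eq:dG}
\end{align}
Note that, both for $w=u$ and for $w=\min(u,0)$,
\begin{equation}\label{eq:sign}
 \dd F[w]=2\int_M\big(|\nabla w|^2+(e^{2w}-1)w\big)\dv_g>0\qquad\text{unless }w\equiv0.
\end{equation}
In particular $\dd F[u]>0$, by Lemma~\ref{lem:min}.

\begin{lemma}\label{lem:EL}
 We have $\psi\not\equiv0$ and $u\ge0$, and there is a constant $\mu>0$ such that, in the weak sense,
 \begin{equation}\label{eq:system}
  -\Delta u+e^{2u}-1=\frac\mu2\,\rho e^u|\psi|^2,\qquad\D\psi=\rho e^u\psi.
 \end{equation}
\end{lemma}

\begin{proof}
 If $\dd G[v,\eta]>0$, then $(u+tv,\chi+t\eta)\in\A$ for small $t>0$, and so $F(u+tv)\ge F(u)$. Therefore
 \begin{equation}\label{eq:key}
  \dd G[v,\eta]>0\quad\Longrightarrow\quad\dd F[v]\ge0.
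 \end{equation}

 (1) \emph{The spinor equation.} Since $\dd F[-u]<0$, \eqref{eq:key} shows that $\dd G[-u,\eta]\le0$ for all $\eta\in L^2(S)$. An affine function of $\eta$ which is bounded above is constant, so \eqref{eq:dG} gives $\chi=a(u)\psi$. Hence $\psi\not\equiv0$ and, by the definition of $\psi$,
 \begin{equation}\label{eq:spinor}
  (\D-\sigma)\psi=a(u)^2\psi.
 \end{equation}

 (2) \emph{The scalar equation.} By step (1),
 \[
  \ell(v)\coloneqq\dd G[v,0]=\int_M2a(u)a'(u)|\psi|^2\,v\dv_g,\qquad\text{and}\qquad\ell(1)>0.
 \]
 Let $\mu\coloneqq\dd F[1]/\ell(1)$, which is non-negative by \eqref{eq:key}. For $v\in H^1(M)$ and any constant $c<\ell(v)/\ell(1)$ we have $\ell(v-c)>0$, so \eqref{eq:key} gives $\dd F[v]\ge c\dd F[1]$. Letting $c\uparrow\ell(v)/\ell(1)$ we get $\dd F[v]\ge\mu\,\ell(v)$. The same holds for $-v$, whence
 \begin{equation}\label{eq:scalar}
  \dd F[v]=\mu\,\ell(v)\qquad\text{for all }v\in H^1(M).
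 \end{equation}
 As $\dd F[u]\neq0$, we have $\mu>0$.

 (3) \emph{The sign of $u$.} For $w=\min(u,0)$ we have $\dd F[w]=\mu\,\ell(w)\le0$, because $aa'>0$. By \eqref{eq:sign} this forces $w\equiv0$, i.e.\ $u\ge0$. Consequently $a(u)^2=\rho e^u-\sigma$ and $2a(u)a'(u)=\rho e^u$, which turns \eqref{eq:scalar} and \eqref{eq:spinor} into \eqref{eq:system}.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma~\ref{lem:EL}, and since $K_g\equiv-1$, the pair $\big(u,\sqrt{\mu/2}\,\psi\big)$ is a non-trivial weak solution of \eqref{EL}. It remains to check that it is smooth. As $\psi$ and $e^u$ are in $L^6$, the first equation in \eqref{eq:system} gives $\Delta u\in L^2$, so $u\in W^{2,2}\subset C^{0,1/2}$. The second then gives $\D\psi\in L^6$, so $\psi\in W^{1,6}\subset C^{0,1/2}$. By Schauder theory, $u,\psi\in C^{k,1/2}$ implies $u,\psi\in C^{k+1,1/2}$ for every $k\ge0$. Theorem~\ref{thm} is proved. \qed

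\begin{rmk}
 The solution just found has the least value of $J_\rho$ among all smooth non-trivial solutions. Indeed, let $(U,\Psi)$ be such a solution. Testing the first equation with $\min(U,0)$ gives $U\ge0$, as in step (3). The second equation then reads $R(a(U)^2\Psi)=\Psi$, so $G(U,a(U)\Psi)=0$ and $(U,a(U)\Psi)\in\A$. Hence $J_\rho(U,\Psi)=F(U)\ge F(u)=J_\rho\big(u,\sqrt{\mu/2}\,\psi\big)$.
\end{rmk}

\end{document}
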